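\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Hodge classes and Mumford's formula without semistability}
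\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Mumford's formula from stable curves to all families of reduced curves, and more generally to all smooth families of commutative algebraic groups over a complex variety. In rational Chow groups, the $k$-th Pontryagin class of the Hodge bundle is supported on the fibers of unipotent rank at least $k$, and this accounts for every universal relation among the $\lambda$ classes. The proof rests on a general comparison with semistable Hodge classes. The same comparison gives a canonical bundle formula for all Chern classes and shows that linear Hodge integrals are unaffected by planar singularities in versal families. We also prove a converse to Mumford's formula and a purity theorem: over an arbitrary base variety, a family that is semiabelian in codimension two is semiabelian everywhere.
\end{abstract}

\maketitle

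\section{Introduction}

The Chern classes $\lambda_1,\dots,\lambda_g$ of the Hodge bundle on $\M_{g,n}$ satisfy Mumford's formula \cite{Mumford}:
\[
(1+\lambda_1+\cdots+\lambda_g)(1-\lambda_1+\cdots+(-1)^g\lambda_g)=1.
\]
This identity underlies many computations in Gromov--Witten theory. It was extended to abelian schemes by van der Geer \cite{vdG} and to their semiabelian degenerations by Esnault and Viehweg \cite{EV}.

The Hodge bundle continues to exist when curves acquire singularities worse than nodes. Cavalieri, Gallegos, Ross, Van Over, and Wise \cite{CGRVW} studied the first such case, that of pseudostable curves. They compared pseudostable and stable $\lambda$ classes, and they found that cusps leave linear Hodge integrals unchanged but invalidate Mumford's formula. \emph{Our goal is to find the form that these three statements take for arbitrary singularities.} The answer is governed by one invariant of a curve, the dimension of the unipotent part of its Jacobian, and it holds for every family of commutative groups.

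\subsection{Statement of results}

Varieties are integral and defined over $\C$, and Chow groups have rational coefficients. A \emph{family of groups} over a variety $B$ is a smooth, separated, commutative group algebraic space $G\to B$ with connected fibers. We write $g$ for the dimension of the fibers, $\bE=\Lie(G/B)^\vee$ for the \emph{Hodge bundle}, and $\lambda_j=c_j(\bE)$. The main example is the Jacobian of a flat family of reduced, connected, complete curves. We do not assume that $B$ is smooth or complete.

The \emph{unipotent rank} $a(b)$ is the dimension of the largest unipotent subgroup of $G_b$. For curves, a node contributes $0$ to this number, a cusp or tacnode contributes $1$, and a unibranch singularity contributes its $\delta$-invariant. Define
\[
B_k=\{b\in B\;:\;a(b)\geq k\},
\]
and let $a(Z)$ be the generic unipotent rank on a closed subvariety $Z\subseteq B$. After an alteration $p_Z:Z'\to Z$, the semiabelian part of the generic fiber over $Z$ extends, up to isogeny, to a semiabelian scheme. Its Hodge bundle $\bK_Z$ has rank $g-a(Z)$. Finally, for a vector bundle $F$, put
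\[
\Lambda_F(t)=\sum_j c_j(F)\,t^{\rk F-j}.
\]

Our first result expresses all Hodge classes of $G$ through the semistable bundles $\bK_Z$.

\begin{result}[Theorem~\ref{thm:classes}]
For each $m\geq 1$, there is a finite decomposition
\[
\prod_{i=1}^m\Lambda_\bE(t_i)\cap[B]=\sum_Z (p_Z)_*\bigg(\prod_{i=1}^m\Lambda_{\bK_Z}(t_i)\cap\gamma_Z\bigg)
\]
with $\gamma_Z\in A_*(Z')[t_1,\dots,t_m]$, in which only subvarieties with $\codim Z\leq m\,a(Z)$ occur. When $\codim Z=m\,a(Z)$, the class $\gamma_Z$ is a nonnegative multiple of $[Z']$.
\end{result}

Taking $m=1$ gives a version of Kodaira's canonical bundle formula for every Chern class. Write $\langle\lambda_j\rangle_Z$ for the pushforward of $c_j(\bK_Z)$ to $B$, divided by $\deg p_Z$.

\begin{result}[Theorem~\ref{thm:linear} and Corollary~\ref{cor:planar}]
If $\codim B_k\geq k$ for all $k$, there are rational numbers $n_Z\geq 0$ such that, for every $j$,
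\[
\lambda_j\cap[B]=\langle\lambda_j\rangle_B+\sum_{\codim Z=a(Z)>0}n_Z\,\langle\lambda_{j-a(Z)}\rangle_Z.
\]
For a locally versal family of curves with arbitrary planar singularities, the sum is empty.
\end{result}

Our main application is to Mumford's formula. Define the Pontryagin classes
\[
P_k=\lambda_k^2-2\lambda_{k-1}\lambda_{k+1}+2\lambda_{k-2}\lambda_{k+2}-\cdots,
\]
so that Mumford's formula reads $P_1=\dots=P_g=0$.

\begin{result}[Theorems~\ref{thm:mumford} and \ref{thm:complete}]
For every family of groups, $P_k\cap[B]$ is represented by a cycle supported on $B_k$. Moreover, a polynomial in $\lambda_1,\dots,\lambda_g$ vanishes on all families whose fibers have unipotent rank at most $a$ if and only if it lies in the ideal $(P_{a+1},\dots,P_g)$.
\end{result}

Thus, each additive dimension that we allow in the fibers removes exactly one of Mumford's relations. The last result concerns the first relation to be lost.

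\begin{result}[Theorems~\ref{thm:converse} and \ref{thm:purity}]
Suppose that the generic fiber of $G$ is semiabelian.
\begin{enumerate}
\item[(i)] If $B$ is projective of dimension $n\geq2$, $H$ is ample, and $\codim B_1\geq 2$, then
\[
\int_B(\lambda_1^2-2\lambda_2)H^{n-2}\geq 0,
\]
with equality if and only if every fiber is semiabelian.
\item[(ii)] For any $B$, every irreducible component of $B_1$ has codimension at most two.
\end{enumerate}
\end{result}

For curves, (ii) says that in a generically smooth family, the members that are not seminormal always appear in codimension one or two. The cuspidal locus in the moduli space of pseudostable curves attains the bound.

\subsection{Context, motivation, and future work}

The authors of \cite{CGRVW} ask how curve counts respond when worse singularities are allowed. Up to signs, the product $\prod_{i=1}^m\Lambda_\bE(t_i)$ is the obstruction class for constant maps to an $m$-dimensional target, and it is the form in which Hodge classes enter torus localization. Results~A and~B determine which loci of singular curves can alter this class.

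The closest earlier work is \cite{CGRVW} and its sequel by Cavalieri and Williams \cite{CW}, who computed the pseudostable classes $P_k$ explicitly. Their formula exhibits $P_k$ on the locus of curves with $k$ cusps, which is the pseudostable case of the first assertion of Result~C. Both papers use the contraction of elliptic tails and the boundary calculus of $\M_{g,n}$, and neither tool is available for a general family. The case $a=0$ of Result~C is due to van der Geer and Esnault--Viehweg, and we use it as an input. The hypothesis of Result~B follows from Ng\^o's $\delta$-regularity \cite{Ngo}, so it also holds for the group schemes attached to Lagrangian fibrations in \cite{Kim}. Result~D(ii) is in the spirit of the purity theorem of de Jong and Oort \cite{dJO}, although the proofs are unrelated.

Our starting point is that the natural map $\bK_B\to p_B^*\bE$ has constant image along each fiber of $p_B$, however much the semistable limits vary along that fiber. We combine this with three known tools: MacPherson's graph construction \cite[Section~18.1]{Fulton}, the translation invariance of normal cones \cite{BF}, and the positivity of cone classes due to Fulton and Lazarsfeld \cite[Chapter~8]{Lazarsfeld}.

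We do not compute the classes $\gamma_Z$ in closed form, and we do not treat nonconstant maps. We also do not know whether Result~D(ii) extends to a bound $\codim B_k\leq 2k$ for $k\geq 2$.

\section{Comparing $\lambda$ classes}

This section is devoted to Result~A. After recalling how commutative groups specialize, we construct the bundles $\bK_Z$, relate them to $\bE$ (Theorem~\ref{thm:bundles}), and then pass to Chern classes (Theorem~\ref{thm:classes}). Throughout, $G\to B$ is a family of groups and $n=\dim B$.

\subsection{Background on commutative groups}

Let $H$ be a connected commutative algebraic group in characteristic zero. It has a largest unipotent subgroup $U$, which is a vector group, and $H/U$ is semiabelian. Any homomorphism from $H$ to a semiabelian variety kills $U$. Since $U$ is uniquely divisible, $H$ and $H/U$ have the same geometric torsion. Consequently, the identity component of a commutative algebraic group is unipotent exactly when the torsion of the group has bounded order.

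We write $U_b$ for the largest unipotent subgroup of $G_b$, and we let
\[
I_b=(\Lie U_b)^\perp\subseteq\bE_b.
\]
This subspace has dimension $g-a(b)$.

If $\pi:C\to B$ is a flat proper family of reduced connected curves, then $\Pic^0_{C/B}$ is a family of groups with Hodge bundle $(R^1\pi_*\O_C)^\vee=\pi_*\omega_\pi$ (see \cite[Sections~8.3 and~8.4]{BLR}).\footnote{For separatedness, consider a line bundle over a discrete valuation ring that is generically trivial and has degree zero on every component of the special fiber. A generator of its module of sections is nonzero on that fiber. As the fiber is reduced and connected, this section vanishes nowhere.} By \cite[Section~9.2]{BLR},
\begin{equation}\label{eq:rank}
a(b)=\sum_{x\in C_b}(\delta_x-r_x+1),
\end{equation}
where $\delta_x$ is the $\delta$-invariant and $r_x$ is the number of branches. In particular, $a(b)=0$ if and only if $C_b$ is seminormal.

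The next lemma is a form of the N\'eron mapping property (compare \cite[Section~7.4]{BLR}). We include the short proof that is available in characteristic zero.

\begin{lemma}\label{lem:trait}
Let $R\supseteq\C$ be a discrete valuation ring with fraction field $L$ and residue field $k$. Let $H$ and $S$ be smooth, separated, commutative groups over $R$ with connected fibers, and assume that the fibers of $S$ are semiabelian. Then every homomorphism $u_L:H_L\to S_L$ extends to a homomorphism $u:H\to S$. If $\ker(u_L)$ has unipotent identity component, then so does $\ker(u_k)$.
\end{lemma}

\begin{proof}
Let $H'\subseteq H\times_RS$ be the schematic closure of the graph of $u_L$. It is a flat subgroup, so it is smooth by Cartier's theorem. We must show that the projection $\rho:H'\to H$ is an isomorphism, and for this and the last assertion we may assume that $R$ is strictly henselian. The $N$-torsion of a smooth commutative group over $R$ is \'etale. Hence every torsion point of its special fiber lifts to a unique torsion section.

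Let $x\in\ker(\rho_k)$ be torsion, with lift $\tilde x$. Then $\rho(\tilde x)=0$ by uniqueness of lifts. Since $\rho_L$ is an isomorphism and $H'$ is separated, $\tilde x=0$. Thus $\ker(\rho_k)$ is a closed subgroup of $S_k$ without torsion, so it is trivial. As $H_k$ is connected and has the same dimension as $H'_k$, the map $\rho_k$ is an isomorphism. By flatness, so is $\rho$.

Now suppose that the torsion of $\ker(u_L)$ is killed by $M>0$. If $x\in\ker(u_k)$ is torsion, then its lift satisfies $u(\tilde x)=0$. Therefore $M\tilde x=0$, and so $Mx=0$.
\end{proof}

\subsection{Semistable $\lambda$ classes}\label{sec:models}

Let $Z\subseteq B$ be a closed subvariety. A \emph{semistable model} over $Z$ consists of
\begin{enumerate}
\item a projective, generically finite surjection $p_Z:Z'\to Z$ from a smooth variety, whose generic point we call $\eta$;
\item a semiabelian scheme $S_Z\to Z'$; and
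\item a surjection $u_Z:G_\eta\to(S_Z)_\eta$ whose kernel has identity component $U_\eta$.
\end{enumerate}
We denote the Hodge bundle of $S_Z$ by $\bK_Z$. A model may be pulled back along any further smooth projective alteration.

Let $\Abar_h$ be a smooth projective toroidal compactification of the moduli space of principally polarized abelian varieties of dimension $h$ with level-four structure. It carries a universal semiabelian scheme \cite{FC}, with Hodge bundle $\bE_h$. We need the following three facts.
\begin{enumerate}
\item[(H1)] We have $c(\bE_h)c(\bE_h^\vee)=1$ in $A^*(\Abar_h)$ \cite[Theorem~1.1]{EV}.
\item[(H2)] The resulting map from $R_h=\Q[\lambda_1,\dots,\lambda_h]/(P_1,\dots,P_h)$ to $A^*(\Abar_h)$ is injective \cite{vdG}.
\item[(H3)] The bundle $\bE_h$ is nef, by the semipositivity theorem \cite{Kawamata}.
\end{enumerate}
Call a model \emph{standard} if $\bK_Z$ is an extension of a trivial bundle by the pullback of $\bE_h$ along a morphism $Z'\to\Abar_h$. For such a model, $\bK_Z$ is nef on projective subvarieties, and
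\begin{equation}\label{eq:ss}
\Lambda_{\bK_Z}(t)\Lambda_{\bK_Z}(-t)=(-t^2)^{g-a(Z)}.
\end{equation}

\begin{lemma}
Every closed subvariety of $B$ has a standard model.
\end{lemma}

\begin{proof}
After a finite extension of $\C(Z)$, the group $G_\eta/U_\eta$ is isogenous to an extension of $A_\eta$ by a split torus, where $A_\eta$ is principally polarized and has a level-four structure. Choose $Z'$ with this function field so that the moduli map to $\Abar_h$ is a morphism. Then $A_\eta$ extends to a semiabelian scheme $A\to Z'$.

It remains to extend over $Z'$ an extension of $A_\eta$ by $\mathbb G_m$. Such an extension is given by a translation-invariant line bundle on $A_\eta$. Because $A$ is smooth, this extends to a line bundle $\mathcal L$ on $A$, which we rigidify along the identity. Let $\mu$ be the addition map. Then $\mu^*\mathcal L\otimes(\mathcal L\boxtimes\mathcal L)^{-1}$ is trivial on the generic fiber of $A\times_{Z'}A$. All fibers are smooth and connected, so this bundle comes from $Z'$, and the rigidification trivializes it. This trivialization extends the group law to the $\mathbb G_m$-torsor associated to $\mathcal L$.
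\end{proof}

For a polynomial $F$ in the $\lambda$ classes, define the \emph{semistable Hodge class}
\[
\langle F\rangle_Z=\frac{1}{\deg p_Z}(p_Z)_*\Big(F\big(c_1(\bK_Z),c_2(\bK_Z),\dots\big)\cap[Z']\Big)\in A_*(B).
\]
We will see in a moment that it does not depend on the model. For a generically smooth family of pointed curves, stable reduction provides a model, so that $\langle F\rangle_B$ is computed from the usual $\lambda$ classes of stable curves.

\subsection{Comparing vector bundles}

From now on, we often suppress pullbacks of vector bundles from the notation.

\begin{theorem}\label{thm:bundles}
Choose semistable models over closed subvarieties $Y\subseteq Z\subseteq B$.
\begin{enumerate}
\item[(i)] Pullback of invariant forms by $u_Z$ extends to a map $\varphi_Z:\bK_Z\to\bE$ on $Z'$. At every point $z\in Z'$, the image of $\varphi_Z$ is $I_{p_Z(z)}$.
\item[(ii)] Let $V'$ be a smooth variety with morphisms to $Z'$ and $Y'$ that agree over $B$, the second of which is dominant. Then there is a surjection of vector bundles $\psi:\bK_Z\to\bK_Y$ on $V'$ such that $\varphi_Z=\varphi_Y\circ\psi$.
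\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Lemma~\ref{lem:trait} to the local rings of $Z'$ in codimension one. It shows that $\varphi_Z$ is regular in codimension one, and hence regular. At the generic point, the description of the image is part of the definition. For any other point $z$, choose a discrete valuation ring of $\C(Z')$ dominating $\O_{Z',z}$. Over its residue field, the lemma gives a homomorphism
\[
u_z:G_z\longrightarrow (S_Z)_z
\]
that induces the fiber of $\varphi_Z$ at $z$ and whose kernel has unipotent identity component. This kernel contains $U_z$, so its Lie algebra is $\Lie U_z$. Dualizing proves (i).

For (ii), let $z\in Z'$ be the image of the generic point of $V'$. Choose a finitely generated extension $L$ of $\C(V')$ over which $u_z$ is defined. We then have homomorphisms
\[
u_z:G_L\longrightarrow (S_Z)_L\quad\text{ and }\quad u_Y:G_L\longrightarrow (S_Y)_L.
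\]
Both kernels have identity component $U_L$, and $u_Y$ is surjective. Hence $Nu_z=\iota\circ u_Y$ for some integer $N>0$ and some homomorphism $\iota:(S_Y)_L\to(S_Z)_L$ with finite kernel. Set $\psi=\iota^*/N$, so that $\varphi_Z=\varphi_Y\circ\psi$. Since $\varphi_Y$ is generically injective, this equation shows that $\psi$ is defined over $\C(V')$.

Let $v\in V'$ be a nongeneric point, and choose a discrete valuation ring of $L$ dominating $\O_{V',v}$. By Lemma~\ref{lem:trait}, $\iota$ extends over this ring. Its kernel on the special fiber is finite, because the fibers of $S_Y$ have no unipotent subgroups. Taking $v$ of codimension one shows that $\psi$ is regular on $V'$. Taking $v$ arbitrary then shows that $\psi$ is surjective at every point.
\end{proof}

Part (i) identifies $p_B^{-1}(B_k)$ with the locus where $\varphi_B$ has rank at most $g-k$, so $B_k$ is closed. Part (ii) with $Y=Z$ shows that any two models have isomorphic Hodge bundles on a common alteration. Thus $\langle F\rangle_Z$ is well defined. We use standard models in the rest of the paper.

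\subsection{Comparing Chern classes}

Fix $m\geq1$. Let $T=(\C^*)^m$ act on $W=\C^m$ with weights $t_1,\dots,t_m$, and write $F_W=F\otimes W$. The equivariant Euler class of $F_W$ is
\[
e(F_W)=\prod_{i=1}^m\Lambda_F(t_i).
\]
If $T$ acts trivially on $X$, then $A^T_*(X)=A_*(X)[t_1,\dots,t_m]$, where each $t_i$ lowers dimension by one \cite{EG}. In particular, $A^T_d(X)=0$ for $d>\dim X$.

For an invariant cycle $C$ in the total space of an equivariant bundle $F$ on $X$, let $z_F(C)\in A^T_*(X)$ be its intersection with the zero section. This operation commutes with proper pushforward on the base. It also has the following standard properties.
\begin{enumerate}
\item[(Z1)] If $C$ lies in a subbundle $F'$, then $z_F(C)=e(F/F')\cap z_{F'}(C)$.
\item[(Z2)] If $C$ is the preimage of a cycle $\overline C$ in a quotient bundle $F''$, then $z_F(C)=z_{F''}(\overline C)$.
\item[(Z3)] If $X$ is projective, $F$ is nef, and $C$ is an effective conical cycle of dimension $\rk F$, then the nonequivariant class $z_F(C)$ has nonnegative degree \cite[Section~8.2]{Lazarsfeld}.
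\end{enumerate}

\begin{theorem}\label{thm:classes}
There are finitely many closed subvarieties $Z\subseteq B$ and classes $\gamma_Z\in A^T_{n-m\,a(Z)}(Z')$ such that
\[
e(\bE_W)\cap[B]=\sum_Z(p_Z)_*\big(e((\bK_Z)_W)\cap\gamma_Z\big).
\]
If $\codim Z>m\,a(Z)$, then $\gamma_Z=0$. If $\codim Z=m\,a(Z)$, then
\[
\gamma_Z=\frac{n_Z}{\deg p_Z}[Z']
\]
for a rational number $n_Z\geq0$. If $a(B)=0$, then $n_B=1$.
\end{theorem}

\begin{proof}
Abbreviate $\bK=\bK_B$, and write $\varphi:\bK_W\to\bE_W$ for the map on $B'$ induced by $\varphi_B$. We will degenerate the graph of $\varphi$ and study one component of the limit at a time.

Let $F=\bK_W\oplus\bE_W$, and let $\Gamma\subseteq F\times\mathbb A^1$ be the closure of
\[
\{(x,y,s)\;:\;s\neq0,\ \varphi(x)=sy\}.
\]
This is a $T$-invariant variety. Its fiber at $s=1$ is a subbundle of $F$ with quotient $\bE_W$. Its fiber at $s=0$ defines an effective cycle $\sum_C\mu_C[C]$, whose components are $T$-invariant and have dimension $n+m\rk\bK$. Therefore,
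\begin{equation}\label{eq:graph}
e(\bE_W)\cap[B']=\sum_C\mu_C\,z_F(C).
\end{equation}

Each component $C$ has two properties. First, it is contained in $\{\varphi(x)=0\}$. Second, it is invariant under fiberwise translation by $0\oplus\operatorname{im}(\varphi)$. Indeed, for a local section $\kappa$ of $\bK_W$ and $c\in\C$, the automorphism
\[
(x,y,s)\longmapsto(x+cs\kappa,\;y+c\varphi(\kappa),\;s)
\]
preserves $\Gamma$. These automorphisms form a connected group, so they preserve each component of the fiber at $s=0$.

Now fix $C$, and let $V\subseteq B'$ be its image, which is closed because $C$ is conical. Put $Z=p_B(V)$ and $a=a(Z)$. Choose a smooth projective alteration $V'\to V$ with a compatible surjection $q:V'\to Z'$. By Theorem~\ref{thm:bundles}(ii), there is an exact sequence of vector bundles on $V'$,
\begin{equation}\label{eq:kernel}
0\longrightarrow N\longrightarrow\bK\longrightarrow q^*\bK_Z\longrightarrow0,
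\end{equation}
where $N$ is generically the kernel of $\varphi_B|_{V'}$. After blowing up $V'$, we may also assume that the generic image of $\varphi_B|_{V'}$ extends to a subbundle $I\subseteq\bE$ of rank $g-a$.

Pull back the generic fiber of $C\to V$ to the generic point of $V'$, and let $C'$ be its closure in $F|_{V'}$. Then $[C']$ pushes forward to $\deg(V'/V)[C]$. By the two properties above, $C'$ lies in $N_W\oplus\bE_W$ and is the preimage of an effective conical cycle $\overline C$ in
\[
\overline F=N_W\oplus(\bE/I)_W.
\]
(Both statements hold at the generic point of $V'$ and pass to closures.) Properties (Z1) and (Z2) now give
\[
z_F(C')=e(q^*(\bK_Z)_W)\cap z_{\overline F}(\overline C).
\]
We have $\dim\overline C=n+m\rk N$ and $\rk\overline F=m\rk N+ma$, so $z_{\overline F}(\overline C)$ has dimension $n-ma$. Define
\[
\gamma_Z=\sum_C\frac{\mu_C}{\deg(p_B)\deg(V'/V)}\,q_*z_{\overline F}(\overline C),
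\]
summing over the components $C$ whose image in $B$ is $Z$. Pushing \eqref{eq:graph} forward to $B$ gives the formula of the theorem.

If $\codim Z>ma$, then $\gamma_Z$ vanishes for dimension reasons. If $\codim Z=ma$, then $q_*z_{\overline F}(\overline C)$ is a multiple of $[Z']$. The coefficient is the degree of $z_{\overline F}(\overline C|_X)$, where $X$ is a general fiber of $q$. This fiber is projective, so by (Z3) it suffices to show that $\overline F|_X$ is nef. By Theorem~\ref{thm:bundles}(i), $(\bE/I)|_X$ is trivial. The last term of \eqref{eq:kernel} is also trivial on $X$, of rank $g-a$. Hence $N|_X$ is a quotient of the nef bundle $\bigwedge^{g-a+1}\bK|_X$, and it is therefore nef.

Finally, suppose that $a(B)=0$. Over the open set where $\varphi$ is invertible, $\Gamma$ is given by $x=s\varphi^{-1}(y)$. Thus $0\oplus\bE_W$ is the only component that dominates $B'$, and it has multiplicity one. Its class is $e(\bK_W)\cap[B']$, so $n_B=1$.
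\end{proof}

\section{Computing Hodge classes of singular families}

We now draw the consequences of the comparison. Results~B and~C come from specializing Theorem~\ref{thm:classes}, while Result~D comes from a closer look at $\varphi_B$ near an isolated point of $B_1$.

\subsection{Linear Hodge integrals}

When the loci $B_k$ are small enough, the comparison reduces to a formula with constant coefficients.

\begin{theorem}\label{thm:linear}
Fix $m\geq1$, and suppose that $\codim B_k\geq mk$ for all $k\geq1$. Then
\[
\prod_{i=1}^m\Lambda_\bE(t_i)\cap[B]=\sum_{\codim Z=m\,a(Z)}n_Z\,\Big\langle\prod_{i=1}^m\Lambda_{\bK_Z}(t_i)\Big\rangle_Z,
\]
with $n_B=1$ and all $n_Z\geq0$. If $\codim B_k>mk$ for all $k\geq1$, then
\[
\lambda_{j_1}\cdots\lambda_{j_m}\cap[B]=\langle\lambda_{j_1}\cdots\lambda_{j_m}\rangle_B
\]
for all $j_1,\dots,j_m\geq0$.
\end{theorem}

\begin{proof}
The hypothesis gives $a(B)=0$ and $\codim Z\geq m\,a(Z)$ for every $Z$, so the first formula is Theorem~\ref{thm:classes}. Under the strict hypothesis, only $Z=B$ contributes, and we compare coefficients.
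\end{proof}

For $m=1$, this is the formula of Result~B. For the Jacobian of an elliptic surface, it writes $\lambda_1$ as the contribution of the $j$-map plus an effective divisor on the additive fibers, as in Kodaira's formula.

A family of curves is \emph{locally versal} if, at each point $b$, the base maps smoothly to the product of the versal deformation spaces of the singularities of $C_b$.

\begin{corollary}\label{cor:planar}
For a locally versal family of reduced connected curves with planar singularities, $\lambda_j\cap[B]=\langle\lambda_j\rangle_B$ for all $j$.
\end{corollary}

\begin{proof}
In the versal deformation of a plane curve singularity, the $\delta$-constant locus has pure codimension $\delta$, and nodal curves are dense in it \cite{DH}. Let $Z$ be a subvariety with $a(Z)>0$, and let $\delta$ be the total $\delta$-invariant of its general member. Near a general point, $Z$ lies in the $\delta$-constant locus and contains no nodal curves. Hence $\codim Z>\delta$. Since $\delta\geq a(Z)$ by \eqref{eq:rank}, Theorem~\ref{thm:linear} applies with $m=1$.
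\end{proof}

\begin{remark}
Suppose that $2g-2+r>0$, and let $\Y$ be a proper Deligne--Mumford open substack of the stack of reduced $r$-pointed curves of genus $g$ with planar singularities. Its universal curve is locally versal. A finite cover of $\Y$ by a variety preserves the codimension estimate above. Therefore, for every $\alpha\in A^*(\Y)$,
\[
\int_\Y\lambda_j\,\alpha=\int_{\widetilde\Y}\lambda_j^{\mathrm{st}}\,\alpha,
\]
where $\widetilde\Y$ is the closure of the graph of $\Y\dashrightarrow\M_{g,r}$ and $\lambda_j^{\mathrm{st}}$ is pulled back from $\M_{g,r}$. For pseudostable curves and $\alpha$ a polynomial in $\psi$ classes, this is \cite[Result~B]{CGRVW}.
\end{remark}

\subsection{Mumford's formula}

If $x_1,\dots,x_g$ are the Chern roots of $\bE$, then $P_k$ is the $k$-th elementary symmetric function of $x_1^2,\dots,x_g^2$. Equivalently,
\begin{equation}\label{eq:pontryagin}
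\Lambda_\bE(t)\Lambda_\bE(-t)=\sum_{k=0}^gP_k\,(-t^2)^{g-k}.
\end{equation}

\begin{theorem}\label{thm:mumford}
For every family of groups and every $k$, the class $P_k\cap[B]$ lies in the image of $A_{n-2k}(B_k)\to A_{n-2k}(B)$. If $\codim B_j\geq2j$ for all $j$, then it is a nonnegative combination of the components of $B_k$ of codimension $2k$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:classes} with $m=2$, and set $(t_1,t_2)=(t,-t)$. By \eqref{eq:ss} and \eqref{eq:pontryagin},
\[
\sum_k(-t^2)^{g-k}P_k\cap[B]=\sum_Z(-t^2)^{g-a(Z)}(p_Z)_*\gamma_Z(t,-t).
\]
Each $\gamma_Z(t,-t)$ is a polynomial in $t$. Thus $Z$ contributes to the coefficient of $t^{2g-2k}$ only if $a(Z)\geq k$, in which case $Z\subseteq B_k$. The second assertion follows in the same way from Theorem~\ref{thm:linear}.
\end{proof}

As an illustration, take a general net of plane curves of degree $d\geq3$ and genus $g$. Here $\bE=\O_{\PP^2}(1)^{\oplus g}$, so $P_1$ has degree $g$. The locus $B_1$ consists of the $12(d-1)(d-2)=24g$ cuspidal members of the net. This agrees with the weight $1/24$ that a cusp carries in \cite{CGRVW,CW}.

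We next show that Theorem~\ref{thm:mumford} produces all universal relations.

\begin{theorem}\label{thm:complete}
Let $0\leq a\leq g$ and $F\in\Q[\lambda_1,\dots,\lambda_g]$. Then $F\cap[B]=0$ for every family of $g$-dimensional groups with $B_{a+1}=\emptyset$ if and only if $F\in(P_{a+1},\dots,P_g)$. It suffices to test generically abelian families over smooth projective varieties.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:mumford}. For the other, suppose that $F$ vanishes on all the test families. General forms $f_4$ and $f_6$ of degrees four and six on $\PP^N$ define a family of cubics $y^2=x^3+f_4x+f_6$, whose Jacobian has Hodge bundle $\O(1)$. Over $(\PP^N)^a\times\Abar_{g-a}$, take the product of $a$ such Jacobians with the universal semiabelian scheme. Its fibers have unipotent rank at most $a$. Taking $N$ large and using (H2), we find that $F$ is in the kernel of the homomorphism
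\[
\theta:\Q[\lambda_1,\dots,\lambda_g]\longrightarrow R_{g-a}[x_1,\dots,x_a]
\]
defined by
\[
\Lambda(t)\longmapsto\Lambda'(t)\prod_{i=1}^a(t+x_i).
\]
Here $\Lambda(t)=\sum_j\lambda_jt^{g-j}$, and $\Lambda'(t)$ is the analogous polynomial over $R_{g-a}$.

Let $D=\Q[\lambda_1,\dots,\lambda_g]/(P_{a+1},\dots,P_g)$. We must show that $F=0$ in $D$. The classes $P_1,\dots,P_g$ form a homogeneous system of parameters, so $D$ is finite and free over $\Q[P_1,\dots,P_a]$. Embed the latter ring in $L=\Q(x_1,\dots,x_a)$ by sending $P_k$ to the $k$-th elementary symmetric function of the $x_i^2$. Then $D$ embeds in its base change $D_L$, a finite $L$-algebra. It is enough to show that $F$ vanishes in each local factor $A$ of $D_L$.

In $A[t]$, we have
\begin{equation}\label{eq:factor}
\Lambda(t)\Lambda(-t)=(-t^2)^{g-a}\prod_{i=1}^a(x_i^2-t^2).
\end{equation}
Over the residue field, $x_i$ is a simple root of the right-hand side. Hence one of $\Lambda(x_i)$ and $\Lambda(-x_i)$ is a unit in $A$, and the other is then zero. Choose signs $\epsilon_i$ with $\Lambda(-\epsilon_ix_i)=0$. The differences of these roots are units, so
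\[
\Lambda(t)=Q(t)\prod_{i=1}^a(t+\epsilon_ix_i)
\]
for a monic polynomial $Q\in A[t]$. Cancelling monic factors in \eqref{eq:factor} gives $Q(t)Q(-t)=(-t^2)^{g-a}$. Thus $\Lambda'\mapsto Q$ and $x_i\mapsto\epsilon_ix_i$ define a homomorphism $R_{g-a}[x_1,\dots,x_a]\to A$. Its composite with $\theta$ is the natural map to $A$, so $F$ vanishes in $A$.
\end{proof}

\subsection{A converse and a purity theorem}

Both parts of Result~D rest on the following local description of $\bK=\bK_B$. We write $p=p_B$ and $\varphi=\varphi_B$.

\begin{lemma}\label{lem:flag}
Suppose that $n\geq2$, that $B_1$ is a single closed point $o$, and that $\bE$ is trivial. After blowing up $B'$ over $o$, there are effective divisors $D_1,\dots,D_g$, possibly zero, such that
\begin{enumerate}
\item[(i)] $\bK$ has a filtration with quotients $\O(-D_i)$;
\item[(ii)] $\coker\varphi$ has a filtration with quotients $\O_{D_i}$; and
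\item[(iii)] the support of $\sum_iD_i$ is $p^{-1}(o)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bundles}(i), the map $\varphi:\bK\to\O^{\oplus g}$ fails to be invertible exactly on $p^{-1}(o)$. Compose it with the last coordinate projection. The image is an ideal cosupported in $p^{-1}(o)$, which becomes an invertible ideal $\O(-D_1)$ after a sequence of smooth blowups. The kernel of $\bK\to\O(-D_1)$ is then a vector bundle. It maps to $\O^{\oplus(g-1)}$, isomorphically away from $p^{-1}(o)$. Repeating the construction gives (i), and the snake lemma gives (ii). The divisor of $\det\varphi$ is $\sum_iD_i$, which gives (iii).
\end{proof}

We will combine this with the negative definiteness of exceptional curves. If a smooth surface maps properly and generically finitely onto its image, then every nonzero divisor supported in a fiber has negative self-intersection.

\begin{theorem}\label{thm:converse}
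Let $B$ be projective of dimension $n\geq2$, let $H$ be ample, and suppose that $\codim B_1\geq2$. Then
\[
\int_B(\lambda_1^2-2\lambda_2)H^{n-2}\geq0,
\]
with equality if and only if $B_1$ is empty. In particular, such a family satisfies Mumford's formula if and only if all of its fibers are semiabelian.
\end{theorem}

\begin{proof}
If $B_1$ is empty, Mumford's formula holds by Theorem~\ref{thm:mumford}. Suppose that $B_1$ is nonempty, and first let $n=2$. Then $B_1$ is finite. Apply Lemma~\ref{lem:flag} near each of its points, and let $D_i$ range over all the resulting divisors. Since $\ch_2(\bK)=0$ by \eqref{eq:ss}, we obtain
\[
\deg(p)\int_B(\lambda_1^2-2\lambda_2)=2\int_{B'}\ch_2(\coker\varphi)=-\sum_iD_i^2>0.
\]

In general, intersect $n-2$ general members of a large multiple of $H$ that pass through a fixed point $o\in B_1$. This gives an effective two-dimensional cycle. Each of its components meets $B_1$ in a finite set, and at least one of them contains $o$. The result follows by restricting $G$ to these components.
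\end{proof}

\begin{theorem}\label{thm:purity}
Let $G\to B$ be a family of groups with semiabelian generic fiber. Then every irreducible component of $B_1$ has codimension at most two.
\end{theorem}

\begin{proof}
Suppose that a component $Y$ has codimension at least three. Choose a general closed point $o\in Y$, and cut an affine neighborhood by $\dim Y$ general hyperplanes through $o$. The slice has dimension at least three at $o$, and $o$ is an isolated point of its intersection with $B_1$. Restricting to an irreducible threefold through $o$ in the slice and shrinking, we may assume that $B$ is an affine threefold, $B_1=\{o\}$, and $\bE$ is trivial.

Apply Lemma~\ref{lem:flag}. After further blowups, the maximal ideal of $o$ generates an invertible ideal $\O(-D)$ on $B'$. The divisors $D$ and $D_i$ have projective support. By \eqref{eq:ss} and Lemma~\ref{lem:flag}(i), we have $\sum_iD_i^2=2\ch_2(\bK)=0$ in $A^2(B')$. Restricting to $D$ and taking degrees gives
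\begin{equation}\label{eq:zero}
\sum_iD_i^2\cdot D=0.
\end{equation}

Let $f$ be a general linear combination of generators of the maximal ideal of $o$. Its divisor on $B'$ is $D+M$, where $M$ moves in a basepoint-free system. Thus $M$ is a smooth surface, and $p$ is generically finite on each of its components. The closed set $p(M)$ contains $\{f=0\}\setminus\{o\}$, so it contains $o$. By Lemma~\ref{lem:flag}(iii), at least one of the divisors $D_i|_M$ is nonzero. Since $D+M$ is principal, negative definiteness gives
\[
\sum_iD_i^2\cdot D=-\sum_iD_i^2\cdot M=-\sum_i(D_i|_M)^2>0,
\]
contradicting \eqref{eq:zero}.
\end{proof}

Applying the theorem to Jacobians and using \eqref{eq:rank}, we obtain a statement about curves alone.

\begin{corollary}
Consider a flat proper family of reduced connected curves over a variety, with seminormal generic fiber. Every irreducible component of the locus of fibers that are not seminormal has codimension at most two.\qed
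\end{corollary}

\begin{thebibliography}{CGRVW}

\bibitem[BF97]{BF}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CGRVW]{CGRVW}
R.~Cavalieri, J.~Gallegos, D.~Ross, B.~Van Over, and J.~Wise, \emph{Pseudostable Hodge integrals}, arXiv:2201.04585.

\bibitem[CW24]{CW}
R.~Cavalieri and M.~M.~Williams, \emph{Quadratic pseudostable Hodge integrals and Mumford's relation}, arXiv:2404.13201.

\bibitem[DH88]{DH}
S.~Diaz and J.~Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. \textbf{309} (1988), 433--468.

\bibitem[dJO00]{dJO}
A.~J.~de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem[EG98]{EG}
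D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EV02]{EV}
H.~Esnault and E.~Viehweg, \emph{Chern classes of Gauss--Manin bundles of weight 1 vanish}, $K$-Theory \textbf{26} (2002), 287--305.

\bibitem[FC90]{FC}
G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Kaw81]{Kawamata}
Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[Kim24]{Kim}
Y.-J.~Kim, \emph{The N\'eron model of a higher-dimensional Lagrangian fibration}, arXiv:2410.21193.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mum83]{Mumford}
D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983, 271--328.

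\bibitem[Ng\^o10]{Ngo}
B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 1--169.

\bibitem[vdG99]{vdG}
G.~van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in Moduli of curves and abelian varieties, Vieweg, 1999, 65--89.

\end{thebibliography}

\end{document}
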